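\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\def\vp{\varphi}
\def\hate{\hat\theta}
\def\hatp{\hat p}
\def\dd{\,\mathrm{d}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dive}{div}
\def\real{\mathbb{R}}
\def\nas{\nabla^{\mathrm{s}}}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}
\def\iq{\int_0^T\!\!\int_{\Omega}}
\def\YY{\mathcal{Y}}
\def\AS{\mathcal{A}_S}
\def\DD{\mathcal{D}}
\def\NN{\mathcal{N}}
\def\be{\begin{equation}\label}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
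\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Freezing and melting in unsaturated porous media\\
with inertia, shear stresses, and compressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
This paper deals with the model of Krej\v c\'{\i}, Rocca, and Sprekels for water that flows, freezes, and melts in a partially saturated viscoelastic solid. Its unknowns are the capillary pressure, the displacement, the phase fraction, and the absolute temperature. Earlier existence results concern quasistatic processes with incompressible water. We prove that the complete three-dimensional system, with inertia, shear stresses, and compressibility, has a global solution for data of any size. The growth conditions on the heat conductivity and on the saturation curve are weakened at the same time. For compatible initial data and locally Lipschitz coefficients, the temperature is bounded and the solution is unique. The proofs combine a pointwise Lipschitz estimate for the phase dynamics with mixed-norm estimates and De Giorgi iterations.
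\end{abstract}

\section*{Introduction}

A thermodynamically consistent model for the water-ice transition in an unsaturated deformable porous solid was derived by Krej\v c\'{\i}, Rocca, and Sprekels in \cite{krs}, with frost in soils and in concrete in mind. It couples a degenerate diffusion equation for the capillary pressure $p$, the equation of motion for the displacement $u$, a differential inclusion for the liquid fraction $\chi$, and a heat equation with quadratic sources for the temperature $\theta$. Global solutions were constructed in \cite{krs} after three simplifications: water is incompressible, inertia is absent, and there are no shear stresses. The equation of motion then becomes an ODE for $\dive u$. The problem with inertia and shear stresses is singled out there as open.

The closest later result we know of is due to Gavioli and Krej\v c\'{\i} \cite{gk}, who include shear stresses, elastoplasticity, and capillary hysteresis. Their system is still quasistatic and incompressible. Moreover, they change two constitutive laws: the specific heat has to grow at least like $\theta^{1/2}$, and the phase relaxation coefficient has to grow like $|\dive u|^2$. Inertia is present in the earlier paper \cite{dkr}, but phase transitions are not. In all three papers, the heat conductivity grows superlinearly and obeys a polynomial upper bound, and the main theorems assert neither boundedness of the temperature nor uniqueness. Uniqueness is known for freezing in containers, where there is no Darcy flow, see \cite{kr}.

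Here, we solve the system of \cite{krs} without any of the three simplifications and with its original constitutive laws. We also need less from the coefficients. For the heat conductivity $\kappa$ and the saturation curve $\vp$, our growth conditions are
$$
\kappa(\theta)\ge c(1+\theta^b),\qquad \vp'(p)\ge c(1+|p|)^{-1-\delta},\qquad
b>\tfrac12,\quad \delta<\min\{1,3b-1\},
$$
with no upper bound on $\kappa$. This is to be compared with $b>1$, $\delta<1/4$ in \cite{krs}, and with $b>1$, $\delta\le 1/2$ in \cite{gk}. For more regular data, we prove that $\theta$ is bounded and that the solution is unique, even if the initial phase distribution is only measurable. All of these results also hold for the simplified system of \cite{krs}.

Let us indicate where the difficulties lie. Since $\chi$ has no spatial regularity, the equation of motion gives no control of second derivatives of $u$. We use instead the mixed-norm estimates of Dong and Kim \cite{dk} for systems in divergence form; for the use of maximal regularity in thermoviscoelasticity, see also \cite{pz}. Compressibility is a more serious obstacle. It puts the product $\chi\dive u$ into the stress and the square $(\dive u)^2$ into the phase dynamics, while no $L^\infty$ bound for $\dive u$ is available. The usual Gronwall argument for strong convergence then breaks down. Our main observation is that large volume changes drive $\chi$ to zero, so that a material point cannot be both strongly strained and partly liquid for long. As a consequence, the time integral of the stress depends on $\dive u$ in a \emph{globally} Lipschitz way, as long as $p$ and $\int_0^T\theta\dd t$ are bounded (Lemma \ref{lkey}).

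We do not treat hysteresis, so that the results of \cite{dkr,gk} are not special cases of ours. Nor do we reach a constant heat conductivity. For the prototypical Kelvin--Voigt system without pores and phases, global large-data solutions in several dimensions were constructed recently in a generalized sense by Winkler \cite{win}.

The plan of the paper is the following. Section \ref{mod} recalls the model, and Section \ref{mat} contains the hypotheses and the two main theorems. A cut-off system is solved in Section \ref{cut} and estimated in Section \ref{apr}. This general scheme, the positivity argument, and the idea of using the phase dynamics in the pressure estimate are taken from \cite{krs}. The existence proof is completed in Section \ref{proo}. Boundedness and uniqueness are proved in Section \ref{uniq}.

\section{The model}\label{mod}

The body occupies a domain $\Omega\subset\real^3$. Let $\rho^*\in(0,1)$ be the ratio of the mass densities of ice and water, and let $\nas$ be the symmetric gradient. We abbreviate
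$$
w=\dive u,\qquad \ell=1-\rho^*,\qquad m=\rho^*+\ell\chi\in[\rho^*,1],\qquad \Phi(p)=\int_0^p\vp(\tau)\dd\tau,
$$
and
$$
D(p,w)=\ell\Big(\Phi(p)+pw-\frac\lambda2w^2\Big)-L .
$$
The complete system \cite[(2.1)--(2.5)]{krs}, with the density of water absorbed into the permeability $\mu$, is
\begin{align}
\label{e1}
\big(m(\vp(p)+w)\big)_t&=\dive(\mu(p)\nabla p),\\
\label{e2}
\rho_Mu_{tt}&=\dive\big(B\nas u_t+A\nas u+(m(\lambda w-p)-\beta(\theta-\theta_c))\mathbf 1\big)+g,\\
\label{e3}
\gamma(\theta)\chi_t+\partial I(\chi)&\ni D(p,w)+\frac L{\theta_c}\theta,\\
\label{e4}
c_0\theta_t-\dive(\kappa(\theta)\nabla\theta)&=H,
\end{align}
with the heat source
\be{e5}
H=B\nas u_t:\nas u_t+\mu(p)|\nabla p|^2+\gamma(\theta)\chi_t^2-\theta\Big(\frac L{\theta_c}\chi_t+\beta w_t\Big).
\ee
Here, $I$ is the indicator function of $[0,1]$, $\mathbf 1$ is the unit matrix, and $g$ is a volume force. The elasticity and viscosity tensors $A,B$ are constant, symmetric, and positive definite on symmetric matrices. The specific heat $c_0$, the latent heat $L$, and the reference temperature $\theta_c$ are positive constants, and $\beta\in\real$ describes thermal expansion. The density $\rho_M$ of the matrix and the bulk modulus $\lambda$ of water are arbitrary nonnegative constants.

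Multiplying \eqref{e3} by $\chi_t$, we find the identity
\be{e6}
\gamma(\theta)\chi_t^2-\frac L{\theta_c}\theta\chi_t=D(p,w)\chi_t .
\ee

\section{The mathematical problem}\label{mat}

We fix $T>0$ and put $\Omega_t=\Omega\times(0,t)$. On $\partial\Omega$, with outward normal $n$, we require
\be{bc}
u=0,\qquad \mu(p)\nabla p\cdot n=\alpha(x)(p^*-p),\qquad \kappa(\theta)\nabla\theta\cdot n=\omega(x)(\theta^*-\theta),
\ee
and at $t=0$ we require
\be{ic}
p=p^0,\qquad u=u^0,\qquad \rho_Mu_t=\rho_Mu^1,\qquad \chi=\chi^0,\qquad \theta=\theta^0 .
\ee
Let $M(p)=\int_0^p\mu(\tau)\dd\tau$ and $K(\theta)=\int_0^\theta\kappa(\tau)\dd\tau$, and let
$$
X=W^{1,2}(\Omega),\qquad \YY=W^{1,2}(0,T;L^2(\Omega))\cap L^\infty(0,T;X).
$$
We understand \eqref{e2} in $W^{-1,2}(\Omega;\real^3)$ and \eqref{e3} almost everywhere. The other two equations are understood in the form
\begin{align}
\label{w1}
\io\Big(\big(m(\vp(p)+w)\big)_t\,\eta+\nabla M(p)\cdot\nabla\eta\Big)&=\ipo\alpha(p^*-p)\eta,\\
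\label{w2}
c_0\langle\theta_t,\zeta\rangle+\io\nabla K(\theta)\cdot\nabla\zeta&=\io H\zeta+\ipo\omega(\theta^*-\theta)\zeta
\end{align}
for all $\eta,\zeta\in X$ and a.\,e.\ $t$. Differentials are omitted when they are clear from the context.

\begin{hypothesis}\label{h1}
There are constants $b>1/2$, $0<\delta<\min\{1,3b-1\}$, and positive constants $c_\gamma,C_\gamma,c_\kappa,c_\vp,C_\vp,c_\mu,\theta_\flat$ such that:
\begin{itemize}
\item[(i)] $\gamma$ is continuous, and $c_\gamma(1+\theta)\le\gamma(\theta)\le C_\gamma(1+\theta)$ for $\theta\ge0$;
\item[(ii)] $\kappa$ is continuous, and $\kappa(\theta)\ge c_\kappa(1+\theta^b)$ for $\theta\ge0$;
\item[(iii)] $\theta^0\in L^\infty(\Omega)$, $\theta^*\in L^\infty(\partial\Omega\times(0,T))$, and $\theta^0,\theta^*\ge\theta_\flat$;
\item[(iv)] $\vp\in C^1(\real)$ is bounded, and $c_\vp(1+|p|)^{-1-\delta}\le\vp'(p)\le C_\vp$;
\item[(v)] $\mu$ is continuous, and $\mu\ge c_\mu$;
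\item[(vi)] $p^0\in X\cap L^\infty(\Omega)$, $p^*\in L^\infty(\partial\Omega\times(0,T))\cap L^2(0,T;W^{1,2}(\partial\Omega))$, and $p^*_t\in L^2(\partial\Omega\times(0,T))$;
\item[(vii)] $u^0,u^1\in W^{1,q}_0(\Omega;\real^3)$ for all $q<\infty$, and $\chi^0:\Omega\to[0,1]$ is measurable;
\item[(viii)] $g=\dive G$ with a symmetric matrix field $G\in L^\infty(\Omega_T)$, $G_t\in L^2(\Omega_T)$;
\item[(ix)] $\Omega$ is bounded, connected, and of class $C^{1,1}$; $\alpha\ge0$ is Lipschitz continuous, $\omega\ge0$ is bounded and measurable, $\ipo\alpha>0$, and $\ipo\omega>0$.
\end{itemize}
\end{hypothesis}

For a given displacement, we put
$$
W(x)=1+\max_{t\in[0,T]}|w(x,t)|.
$$
Our first result concerns existence.

\begin{theorem}\label{t1}
Under Hypothesis \ref{h1}, and for all $\rho_M\ge0$ and $\lambda\ge0$, Problem \eqref{e1}--\eqref{e5}, \eqref{bc}--\eqref{ic} has a solution $(p,u,\chi,\theta)$ such that $\theta$ is bounded away from zero and
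\begin{align}
\label{r1}
&p\in\YY\cap L^\infty(\Omega_T),\qquad M(p)\in L^2(0,T;W^{2,2}(\Omega)),\qquad\nabla p\in L^4(\Omega_T),\\
\label{r2}
&\theta,\nabla u_t\in L^{6b+10}(\Omega_T),\qquad W\in L^{12b+18}(\Omega),\qquad\chi_t\in L^\infty(0,T;L^{6b+9}(\Omega)),\\
\label{r3}
&\theta,K(\theta)\in L^2(0,T;X),\qquad\theta_t\in L^2(0,T;X^*),\qquad\int_0^TK(\theta)\dd t\in L^\infty(\Omega).
\end{align}
\end{theorem}

For the second result, we need more from the data, but nothing more from $\chi^0$.

\begin{hypothesis}\label{h2}\
\begin{itemize}
\item[(i)] $M(p^0)\in W^{2,2}(\Omega)$, and $\nabla M(p^0)\cdot n=\alpha(p^*(0)-p^0)$ on $\partial\Omega$.
\item[(ii)] $\gamma,\kappa,\mu,\vp'$ are locally Lipschitz continuous, $\omega$ is Lipschitz continuous, $\theta^*$ has the regularity required of $p^*$, $K(\theta^0)\in W^{2,2}(\Omega)$, and $\nabla K(\theta^0)\cdot n=\omega(\theta^*(0)-\theta^0)$ on $\partial\Omega$.
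\end{itemize}
\end{hypothesis}

\begin{theorem}\label{t2}
Under Hypotheses \ref{h1} and \ref{h2}\,{\rm(i)}, every solution with the properties listed in Theorem \ref{t1} satisfies
$$
\theta\in L^\infty(\Omega_T),\qquad\nabla p\in L^\infty(0,T;L^4(\Omega)),\qquad\nabla u_t\in L^q(\Omega_T)\ \text{ for all }q<\infty.
$$
If Hypothesis \ref{h2}\,{\rm(ii)} holds as well, then there is exactly one such solution. It satisfies $\theta_t\in L^2(\Omega_T)$ and $\nabla\theta\in L^\infty(0,T;L^4(\Omega))$.
\end{theorem}

\begin{remark}\label{rem}
In the system solved in \cite[Theorem 2.2]{krs}, one has $\lambda=0$, the viscous heat source is $\nu w_t^2$, and \eqref{e2} is replaced by
$$
\nu w_t+\lambda_Mw=f-\frac1{|\Omega|}\io f,\qquad f=mp+\beta(\theta-\theta_c)-G,
$$
with $\nu,\lambda_M>0$, a scalar $G$, and a bounded initial value $w^0$ of zero mean. We use \eqref{e2} only through Lemma \ref{lmec} and the energy identity \eqref{en1}. Both are elementary for this ODE, with $w$ in place of $\nabla u$. Hence Theorems \ref{t1} and \ref{t2} hold for that system too. Its coefficients, with $\mu$ and $\vp'$ understood to be continuous, satisfy Hypothesis \ref{h1} with $b=1+a$, where $a\in(0,1)$ is the exponent of \cite{krs}. The integrability exponent of $\theta$, which is below $8+a$ in \cite[Theorem 2.2]{krs}, becomes $16+6a$.
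\end{remark}

The norms in $L^q(\Omega)$, $L^q(\Omega_T)$, and $L^r(0,T;L^s(\Omega))$ are denoted by $|\cdot|_q$, $\|\cdot\|_q$, and $\|\cdot\|_{r,s}$. A bar always stands for a difference, $\bar y=y_1-y_2$. By Hypothesis \ref{h1}\,(ix), the expression $|\nabla y|_2^2+\ipo\alpha y^2$ is equivalent to $\|y\|_X^2$, and the same is true with $\omega$ in place of $\alpha$.

\section{Cut-off system}\label{cut}

We first solve \eqref{e2}--\eqref{e3} for given pressure and temperature. This step needs no truncation of $w$.

\subsection{Equation of motion}

We quote the following fact. If $1<r,s<\infty$ and $\mathbf f\in L^r(0,T;L^s(\Omega;\real^{3\times3}))$, then the problem
\be{mr}
\rho_Mv_t-\dive B\nas v=\dive\mathbf f,\qquad\rho_Mv(0)=0,
\ee
has exactly one solution $v\in L^r(0,T;W_0^{1,s}(\Omega;\real^3))$, and $\|\nabla v\|_{r,s}\le C\|\mathbf f\|_{r,s}$. The operator has constant coefficients satisfying the Legendre--Hadamard condition, and $\Omega$ is of class $C^{1,1}$. For $\rho_M>0$, the statement is therefore a special case of \cite[Theorem 7.2 and Section 8]{dk}. For $\rho_M=0$, it is the classical $W^{1,s}$ theory of elliptic systems; see also \cite{dk0}. By causality, the estimate holds on each interval $(0,t)$ with the same constant.

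\begin{lemma}\label{lmec}
Let $1<r,s<\infty$ and $\pi\in L^r(0,T;L^s(\Omega))$, and let $e:\Omega_T\to[0,\lambda]$ be measurable. Then the equation
$$
\rho_Mu_{tt}=\dive\big(B\nas u_t+A\nas u+(e\dive u+\pi)\mathbf 1+G\big)
$$
with initial data as in \eqref{ic} has a unique solution $u\in W^{1,r}(0,T;W_0^{1,s}(\Omega;\real^3))$, and
\be{m1}
\|\nabla u_t\|_{r,s}+|W|_s\le C(1+\|\pi\|_{r,s}),
\ee
where $C$ does not depend on $e$. If $e=0$ and $u_1,u_2$ correspond to $\pi_1,\pi_2\in L^2(\Omega_T)$, then, for $1<q\le2$ and $t\le T$,
\be{m2}
\|\nabla\bar u_t\|_{L^q(\Omega_t)}\le C\|\bar\pi\|_{L^q(\Omega_t)},\qquad
\|\bar w\|_{L^2(\Omega_t)}^2\le C\int_0^t\Big|\int_0^\tau\bar\pi\dd t'\Big|_2^2\dd\tau .
\ee
\end{lemma}

\begin{proof}
The function $v=u_t-u^1$ has to solve \eqref{mr} with
$$
\mathbf f=B\nas u^1+A\nas u+(e\dive u+\pi)\mathbf 1+G,\qquad u=u^0+tu^1+\int_0^tv .
$$
This is a bounded Volterra perturbation of \eqref{mr}. Successive approximations and Gronwall's lemma give existence, uniqueness, and the estimates for $\nabla u_t$ and $\nabla\bar u_t$. The bound for $W$ follows from $W\le1+|\dive u^0|+\int_0^T|w_t|$ and Minkowski's inequality. Finally, $\int_0^t\bar u$ solves the equation with zero data and with $\int_0^t\bar\pi$ in place of $\pi$. Its time derivative is $\bar u$, which gives the last estimate.
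\end{proof}

By uniqueness, solutions obtained for different pairs $(r,s)$ coincide.

\subsection{Phase dynamics}

For fixed $x$, the inclusion \eqref{e3} can be written as
\be{ph1}
\chi_t+\partial I(\chi)\ni F,\qquad F=F(p,\theta,w)=\frac{D(p,w)+L\theta/\theta_c}{\gamma(\theta)} .
\ee
We recall the standard properties of this problem, see \cite{bs,cmuc}. For $F\in L^1(0,T)$ and an initial value in $[0,1]$, there is a unique solution $\chi\in W^{1,1}(0,T)$. Almost everywhere,
\be{ph2}
\chi_t=F\ \text{ if }0<\chi<1,\qquad\chi_t=0\ge F\ \text{ if }\chi=0,\qquad\chi_t=0\le F\ \text{ if }\chi=1 .
\ee
Two solutions with the same initial value satisfy
\be{ph3}
|\bar\chi|_t\le|\bar F|\ \text{ a.\,e.},\qquad\int_0^t|\bar\chi_t|\le2\int_0^t|\bar F| .
\ee
We denote by $\chi[p,\theta,w]$ the solution of \eqref{ph1} starting at $\chi^0$, and by
$$
\pi[p,\theta,w]=\big(\rho^*+\ell\chi[p,\theta,w]\big)(\lambda w-p)-\beta(\theta-\theta_c)
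$$
the corresponding part of the stress. It is essential that the constant in the next lemma does not depend on $w_1$ and $w_2$.

\begin{lemma}\label{lkey}
Let $p,\theta$ be measurable functions of $t$ with $|p|\le S$, $\theta\ge0$, and $\int_0^T\theta\le S$. For $w_1,w_2\in L^2(0,T)$, let $\chi_i=\chi[p,\theta,w_i]$ and $\pi_i=\pi[p,\theta,w_i]$. Then
\be{key}
|\bar\chi(t)|+\int_0^t|\bar\pi|\le C_S\|\bar w\|_{L^2(0,t)}\qquad\text{for all }t\in[0,T].
\ee
\end{lemma}

\begin{proof}
If $\lambda=0$, then $|\bar F|\le C_S|\bar w|$ and $|\bar\pi|\le S|\bar\chi|$, and it suffices to use \eqref{ph3}. Let $\lambda>0$, and write $\gamma=\gamma(\theta(t))$. By Young's inequality and Hypothesis \ref{h1}\,(i),
\be{k1}
F(p,\theta,w)\le C_S-\frac{\ell\lambda w^2}{4\gamma}.
\ee
Put $a_i=|w_i|$ where $\chi_i>0$, and $a_i=0$ elsewhere. By \eqref{ph2} and \eqref{k1}, we have $(\chi_i)_t\le C_S-\ell\lambda a_i^2/(4\gamma)$ almost everywhere. Since $0\le\chi_i\le1$, integration gives
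\be{k2}
\int_0^T\frac{a_i^2}\gamma\le C_S,\qquad\text{and hence}\qquad
\int_0^Ta_i\le\Big(\int_0^T\gamma\Big)^{1/2}\Big(\int_0^T\frac{a_i^2}\gamma\Big)^{1/2}\le C_S .
\ee

We claim that
\be{k3}
|\bar\chi|_t\le C_S\Big(1+\frac{a_1+a_2}{\sqrt\gamma}\Big)|\bar w|\qquad\text{a.\,e.}
\ee
Where both $\chi_i$ vanish, the left-hand side is zero. Where both are positive, we use \eqref{ph3} and $|\bar F|\le C_S(1+a_1+a_2)|\bar w|/\gamma$. By symmetry, it remains to consider the set where $\chi_1>0=\chi_2$. There, \eqref{ph2} gives
$$
|\bar\chi|_t=(\chi_1)_t\le F_1^+=F_1^+-F_2^+ .
$$
The function $w\mapsto F(p,\theta,w)^+$ is globally Lipschitz continuous with constant $C_S$. Indeed, $F>0$ implies $w^2\le C_S\gamma$ by \eqref{k1}, so that $|\partial_wF|=\ell|p-\lambda w|/\gamma\le C_S$. This proves \eqref{k3}.

The bound for $\bar\chi$ follows from \eqref{k2}, \eqref{k3}, and the Cauchy--Schwarz inequality. Next, where $\chi_1>\chi_2$, we have $a_1=|w_1|$ and $\chi_1w_1-\chi_2w_2=\chi_2\bar w+w_1\bar\chi$. Arguing symmetrically where $\chi_2>\chi_1$, we obtain
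$$
|\bar\pi|\le C|\bar w|+C_S(1+a_1+a_2)|\bar\chi| .
$$
The second estimate in \eqref{k2} now yields the bound for $\bar\pi$.
\end{proof}

Let $\AS$ be the closed set of all pairs $(p,\theta)\in L^2(\Omega_T)^2$ such that $|p|\le S$, $\theta\ge0$, and $\int_0^T\theta\dd t\le S$ almost everywhere.

\begin{proposition}\label{psub}
For $(p,\theta)\in\AS$, the system \eqref{e2}--\eqref{e3} with initial data as in \eqref{ic} has a unique solution $u\in W^{1,2}(0,T;W_0^{1,2}(\Omega;\real^3))$, $\chi\in L^1(\Omega;W^{1,1}(0,T))$. The solution depends continuously on $(p,\theta)\in\AS$ in these norms. For two pairs in $\AS$, we have
\be{st}
\|\bar w\|_{L^2(\Omega_t)}\le C_S\Big|\int_0^t\big|\pi[p_1,\theta_1,w_2]-\pi[p_2,\theta_2,w_2]\big|\dd\tau\Big|_2 .
\ee
\end{proposition}

\begin{proof}
For $w\in L^2(\Omega_T)$, let $\Psi(w)=\dive u$, where $u$ is given by Lemma \ref{lmec} with $e=0$ and $\pi=\pi[p,\theta,w]$. By \eqref{m2} and \eqref{key},
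$$
\|\Psi(w_1)-\Psi(w_2)\|_{L^2(\Omega_t)}^2\le C_S\int_0^t\|\bar w\|_{L^2(\Omega_\tau)}^2\dd\tau .
$$
Some iterate of $\Psi$ is therefore a contraction, which proves existence and uniqueness. For two different pairs, we insert $\pi[p_1,\theta_1,w_2]$ between $\pi_1$ and $\pi_2$. The same two estimates and Gronwall's lemma give \eqref{st}.

Let now $(p_i,\theta_i)\to(p,\theta)$ in $\AS$. The function $F$ is continuous, and $|F|\le C_S(1+w^2)$. Hence $F(p_i,\theta_i,w)\to F(p,\theta,w)$ in $L^1(\Omega_T)$. By \eqref{ph3} and dominated convergence, $\pi[p_i,\theta_i,w]\to\pi[p,\theta,w]$ in $L^2(\Omega_T)$, so that $w_i\to w$ in $L^2(\Omega_T)$ by \eqref{st}. It follows that $F(p_i,\theta_i,w_i)\to F(p,\theta,w)$ in $L^1(\Omega_T)$, and \eqref{ph3} gives the convergence of $\chi_i$. Then $\pi[p_i,\theta_i,w_i]$ converges in $L^2(\Omega_T)$, and \eqref{m2} gives the convergence of $u_i$.
\end{proof}

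\subsection{Solution of the cut-off system}

Let $R_0\ge1$ be a common bound for $|p^0|,|p^*|,\theta^0,\theta^*$. For $R\ge R_0$, let $Q_R$ be the projection of $\real$ onto $[-R,R]$, and put
$$
\hatp=Q_R(p),\qquad\hate=Q_R(\theta^+),\qquad N_R(p)=\int_0^p\min\{1,(|\tau|-R)^+\}\dd\tau .
$$
Let $M_R$ and $K_R$ be the primitives of $\mu(Q_R(\tau))$ and $\kappa(Q_R(\tau^+))$ that vanish at zero. In the cut-off system, $(u,\chi)$ is the solution from Proposition \ref{psub} for the pair $(\hatp,\hate)$, and
\begin{align}
\label{c1}
\io\Big(\big(m(\vp(p)+w)+N_R(p)\big)_t\,\eta+\mu(\hatp)\nabla p\cdot\nabla\eta\Big)&=\ipo\alpha(p^*-p)\eta,\\
\label{c2}
c_0\langle\theta_t,\zeta\rangle+\io\kappa(\hate)\nabla\theta\cdot\nabla\zeta&=\io H_R\zeta+\ipo\omega(\theta^*-\theta)\zeta
\end{align}
for all $\eta,\zeta\in X$, where
\be{c3}
H_R=B\nas u_t:\nas u_t+Q_R\big(\mu(\hatp)|\nabla\hatp|^2\big)+\gamma(\hate)\chi_t^2-\hate\Big(\frac L{\theta_c}\chi_t+\beta w_t\Big).
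\ee

\begin{proposition}\label{pcut}
The cut-off system with initial conditions \eqref{ic} has a solution such that $p\in\YY$, $\theta\in L^2(0,T;X)\cap W^{1,2}(0,T;X^*)$, and $\nabla u_t,\chi_t\in L^q(\Omega_T)$ for all $q<\infty$.
\end{proposition}

We treat the pressure equation first.

\begin{lemma}\label{lpre}
Let $\rho^*\le m\le1$ and $m_t,f\in L^2(\Omega_T)$. Then the equation
$$
(m\vp(p)+N_R(p))_t-\Delta M_R(p)=f,
$$
with $\nabla M_R(p)\cdot n=\alpha(p^*-p)$ and $p(0)=p^0$, has a unique weak solution $p\in\YY$. Moreover,
$$
\|p\|_{\YY}+\|M_R(p)\|_{L^2(0,T;W^{2,2}(\Omega))}\le C_R(1+\|f\|_2+\|m_t\|_2).
$$
\end{lemma}

\begin{proof}
For $v=M_R(p)$, the equation reads $a(x,t,v)v_t-\Delta v=f-m_t\vp(p)$. The coefficient $a=(m\vp'(p)+N_R'(p))/\mu(\hatp)$ is continuous in $v$ and lies between two positive constants depending on $R$. We use the Galerkin method with the eigenfunctions of the Neumann Laplacian and test by $v_t$. With $\hat M(v)=\int_0^vM_R^{-1}\ge c_Rv^2$, this gives
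$$
c_R|v_t|_2^2+\ddt\Big(\frac12|\nabla v|_2^2+\ipo\alpha(\hat M(v)-p^*v)\Big)\le C_R(|f|_2^2+|m_t|_2^2)-\ipo\alpha p_t^*v .
$$
By Gronwall's lemma, the approximations are bounded in $\YY$ as claimed. A subsequence converges weakly-star in $\YY$, almost everywhere, and strongly in $L^2$ on the boundary, which suffices to pass to the limit. The $W^{2,2}$ bound follows from the elliptic estimate (see \cite{gri})
\be{ell}
\|v\|_{W^{2,2}(\Omega)}\le C\big(|\Delta v|_2+|v|_2+\|\nabla v\cdot n\|_{W^{1/2,2}(\partial\Omega)}\big).
\ee

Let $p_1,p_2\in\YY$ be solutions with sources $f_1,f_2$. The difference $Z$ of the functions $m\vp(p_i)+N_R(p_i)$ has the same sign as $\bar v$. We test the difference of the equations by $Q_1(\bar v/\epsilon)$, drop the nonnegative gradient and boundary terms, and let $\epsilon\to0$. We obtain
\be{l1}
|Z(t)|_1\le\|\bar f\|_{L^1(\Omega_t)},
\ee
and uniqueness follows.
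\end{proof}

\begin{proof}[Proof of Proposition \ref{pcut}]
Given $(\tilde p,\tilde\theta)\in L^2(\Omega_T)^2$, let $(u,\chi)$ correspond to $(Q_R(\tilde p),Q_R(\tilde\theta^+))$ by Proposition \ref{psub}. By \eqref{m1} with $e=\lambda m$ and by \eqref{ph2}, the functions $\nabla u_t$, $W$, and $\chi_t$ are bounded in every $L^q$, $q<\infty$, independently of $(\tilde p,\tilde\theta)$. Let $p$ be given by Lemma \ref{lpre} with $f=-(mw)_t$. Let $\theta$ solve the linear problem obtained from \eqref{c2}--\eqref{c3} by writing $Q_R(\tilde\theta^+)$ in place of $\hate$. Then $(p,\theta)$ lies in a fixed bounded subset of
$$
\YY\times\big(L^2(0,T;X)\cap W^{1,2}(0,T;X^*)\big),
$$
which is relatively compact in $L^2(\Omega_T)^2$.

The mapping $(\tilde p,\tilde\theta)\mapsto(p,\theta)$ is continuous. Indeed, for a convergent sequence of arguments, $(u_i,\chi_i)$ converges by Proposition \ref{psub}. By the Aubin--Lions lemma, a subsequence of $M_R(p_i)$ converges strongly in $L^2(0,T;X)$, and the limit is identified by the uniqueness in Lemma \ref{lpre}. Truncation is continuous in $L^2(0,T;X)$, so $\nabla\hatp_i$ converges in measure. The heat sources thus converge in measure and are bounded in $L^2(\Omega_T)$, and we can pass to the limit in the uniquely solvable linear problem for $\theta_i$. Schauder's theorem provides a fixed point.
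\end{proof}

\section{Estimates independent of $R$}\label{apr}

We consider a solution from Proposition \ref{pcut}. Unless indicated by a subscript, constants do not depend on $R$. Lipschitz functions of $\theta$ are admissible in \eqref{c2}, and the chain rule applies to the time derivative. Estimate \eqref{m1} will be used with $e=\lambda m$ and $\pi=-m\hatp-\beta(\hate-\theta_c)$, that is, in the form
\be{m3}
\|\nabla u_t\|_{r,s}+|W|_s\le C\big(1+\|\hatp\|_{r,s}+\|\hate\|_{r,s}\big)\qquad(1<r,s<\infty).
\ee

\subsection{Positivity of temperature}

Young's inequality gives $H_R\ge-C_0\hate^2$. Let $\psi$ solve $c_0\dot\psi=-C_0\psi^2$, $\psi(0)=\theta_\flat$. Where $\theta<\psi$, we have $\hate\le\psi$ and, on the boundary, $\theta<\theta^*$. Testing \eqref{c2} by $(\psi-\theta)^+$ therefore shows that $|(\psi-\theta)^+|_2$ does not increase. Hence
\be{pos}
\theta\ge\psi(T)>0\qquad\text{a.\,e.\ in }\Omega_T .
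\ee

\subsection{Energy estimate}

For a nondecreasing Lipschitz function $\eta:\real\to\real$ with $\eta(0)=0$, we have
\be{id}
(m\vp(p)+N_R(p))_t\,\eta(p)=(V_\eta)_t+m_t\int_0^p\vp\eta'\dd\tau,\qquad
V_\eta:=\int_0^p(m\vp'+N_R')\eta\dd\tau\ge0 .
\ee
For $\eta=Q_R$, the factor of $m_t$ equals $\Phi(\hatp)$. Put
\begin{align*}
\mathcal E&=\io\Big(\frac{\rho_M}2|u_t|^2+\frac12A\nas u:\nas u+\frac\lambda2mw^2+V_{Q_R}+L\chi\Big),\\
\DD&=B\nas u_t:\nas u_t+\mu(\hatp)|\nabla\hatp|^2+\gamma(\hate)\chi_t^2 .
\end{align*}
We test \eqref{c1} by $\hatp$ and the equation of motion by $u_t$, and add \eqref{e6}, written for $(\hatp,\hate)$. Since $\io w_t=0$, the result is
\be{en1}
\ddt\mathcal E+\io\DD+\ipo\alpha(p-p^*)\hatp=\io\hate\Big(\frac L{\theta_c}\chi_t+\beta w_t\Big)-\io G:\nas u_t .
\ee
Note that $(p-p^*)\hatp\ge\frac12\hatp^2-C$. Adding \eqref{c2} with $\zeta=1$, we get
$$
\ddt\Big(\mathcal E+\io(c_0\theta+G:\nas u)\Big)\le C+\io G_t:\nas u,
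$$
and Gronwall's lemma yields
\be{en2}
\|\theta\|_{\infty,1}\le C .
\ee

We record two consequences. At each time, $\theta\le C_1$ on at least half of $\Omega$. By Poincar\'e's inequality, every nonnegative nondecreasing Lipschitz function $\psi$ on $[0,\infty)$ thus satisfies
\be{poi}
\|\psi(\theta(t))\|_X\le C\big(\psi(C_1)+|\nabla\psi(\theta(t))|_2\big).
\ee
Furthermore, by H\"older's inequality,
\be{hol}
\|\hate\|_{j+2/3}^{j+2/3}\le\|\hate\|_{\infty,1}^{2/3}\|\hate\|_{j,3j}^j\le C\|\hate\|_{j,3j}^j\qquad\text{for }j\ge1 .
\ee

\subsection{The Dafermos estimate}

The conditions on $b$ and $\delta$ allow us to fix $r$, then $j_0$, and then $s$, such that
$$
\max\Big\{\frac32,1+\delta\Big\}<r<\min\{2,3b\},\qquad1+\frac r3<j_0<\min\{r,1+b\},\qquad\frac1s=1-\frac{3j_0-1}{3r}.
$$
These exponents satisfy
\be{exp}
\frac32<j_0<r<2,\qquad1<s<3j_0<6,\qquad\frac1r+\frac3{2s}=\frac32-\frac{3(j_0-1)}{2r}<1 .
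\ee
Integrating \eqref{en1} and using Young's inequality, we find
\be{d1}
\|\DD\|_1+\|H_R\|_1+\|\hatp\|_{L^2(0,T;X)}^2\le C(1+\|\hate\|_2^2).
\ee
We test \eqref{c2} by $\zeta=1-(1+\hate)^{-(1+b-j_0)}\in[0,1]$. By Hypothesis \ref{h1}\,(ii), this gives
$$
\|\nabla(1+\hate)^{j_0/2}\|_2^2\le C(1+\|H_R\|_1).
$$
In view of \eqref{poi}, \eqref{hol}, and \eqref{d1}, we obtain
$$
\|\hate\|_{j_0+2/3}^{j_0+2/3}\le C\|\hate\|_{j_0,3j_0}^{j_0}\le C(1+\|\hate\|_2^2).
$$
Since $j_0+2/3>2$, all three quantities are bounded. Interpolation with \eqref{en2} then bounds $\|\hate\|_{r,s}$. By \eqref{d1}, $\hatp$ is bounded in $L^2(0,T;L^6(\Omega))$. Using \eqref{exp}, and \eqref{m3} for the pairs $(r,s)$ and $(j_0,3j_0)$, we arrive at
\be{d2}
\|w_t\|_2+\|\chi_t\|_2+\|\hatp\|_{r,s}+\|w_t\|_{r,s}+|W|_{3j_0}\le C .
\ee

\subsection{Estimates for the capillary pressure}

Let $k\ge R_0$. For either sign, we put $y_k=(\pm p-k)^+$ and test \eqref{c1} by $\eta(p)=\pm y_k$. We can write $\int_0^p\vp\eta'=\vp_1\eta(p)$ and $\Phi(\hatp)=\vp_2\hatp$, where $|\vp_1|,|\vp_2|\le\sup|\vp|$. By \eqref{id},
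$$
\ddt\io V_\eta+c\|y_k\|_X^2\le-\io\big(mw_t+\ell\chi_t(w+\vp_1)\big)\eta(p).
$$
By \eqref{ph2}, at almost every point either $\chi_t=0$, or
$$
\chi_t=\frac{\ell\hatp\,(w+\vp_2)}{\gamma(\hate)}+F_0\qquad\text{with }|F_0|\le CW^2 .
$$
Since $\hatp\,\eta(p)\ge0$ and $(w+\vp_1)(w+\vp_2)\ge-(\vp_1-\vp_2)^2/4$, we have in both cases
$$
-\chi_t(w+\vp_1)\eta(p)\le C(|\hatp|+W^3)y_k .
$$
Let $\sigma\in(0,1]$ be any lower bound for $\rho^*\vp'(\tau)+N_R'(\tau)$ on $\{\tau\in\real:|\tau|\le\|p\|_\infty\}$. Then $V_\eta\ge\sigma y_k^2/2$, and $V_\eta$ vanishes at $t=0$. Therefore,
\be{p1}
\sigma\|y_k\|_{\infty,2}^2+\|y_k\|_{L^2(0,T;X)}^2\le\iq(h_1+h_2)y_k,
\ee
where $h_1=C(|w_t|+|\hatp|)$ and $h_2=CW^3$. By \eqref{d2},
\be{p2}
\|h_1\|_{r,s}+\|h_2\|_{\infty,j_0}\le C .
\ee

\subsection{De Giorgi iterations}

The following lemma is a version of a classical boundedness criterion (cf.\ \cite[Chapter II]{lsu}) in which we keep track of the weight $\sigma$.

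\begin{lemma}\label{ldg}
Let $y\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;X)$ and $0<\sigma\le1$. Assume that $y_k=(y-k)^+$ satisfies \eqref{p1} for all $k\ge k_0$, where $h_i\in L^{r_i}(0,T;L^{s_i}(\Omega))$ and $\frac1{r_i}+\frac3{2s_i}<1$ for $i=1,2$. Then, for every $\varrho>\max_i1/r_i$,
$$
y\le k_0+C\sigma^{-\varrho}\qquad\text{a.\,e.},
$$
where $C$ depends only on $\Omega$, $T$, the exponents, and bounds for the norms of $h_i$.
\end{lemma}

\begin{proof}
Let $E_k$ be the left-hand side of \eqref{p1}, and let $\varrho_0=\max_i1/r_i$. Interpolation between $\|\cdot\|_{\infty,2}$ and $\|\cdot\|_{2,6}$ gives
$$
\|y_k\|_{q_1,q_2}\le C\sigma^{\frac1{q_1}-\frac12}E_k^{1/2}\qquad\text{if }q_1\ge2\text{ and }\frac2{q_1}+\frac3{q_2}\ge\frac32 .
$$
For small $\epsilon\in(0,\varrho-\varrho_0)$, this applies to $(q_1,q_2)=((2+\epsilon)r_i',(2+\epsilon)s_i')$, where primes denote conjugate exponents. From \eqref{p1} we first get $E_{k_0}\le C\sigma^{-1/2}E_{k_0}^{1/2}$, that is, $E_{k_0}\le C/\sigma$. For $l>k\ge k_0$, we have $y_l\le(l-k)^{-1-\epsilon}y_k^{2+\epsilon}$, and hence
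$$
E_l\le C(l-k)^{-1-\epsilon}\sigma^{-\varrho_0-\epsilon/2}E_k^{1+\epsilon/2}.
$$
Take $k_i=k_0+d(1-2^{-i})$ with $d\ge1$. By induction, $E_{k_i}\le2^{-2i(1+\epsilon)/\epsilon}E_{k_0}$, provided that $d^{1+\epsilon}\ge C\sigma^{-\varrho_0-\epsilon/2}E_{k_0}^{\epsilon/2}$ with a sufficiently large $C$. This holds for $d=C'\sigma^{-\varrho}$ with $C'$ large, and then $E_{k_0+d}=0$.
\end{proof}

By \eqref{exp} and \eqref{p2}, the lemma applies to $y=\pm p$ with some $\varrho\in(1/r,1/(1+\delta))$. We use it twice. First, $\rho^*\vp'+N_R'\ge c_R>0$ on all of $\real$, so that $\|p\|_\infty$ is finite. We may then choose $\sigma=c(1+\|p\|_\infty)^{-1-\delta}$ and obtain
$$
\|p\|_\infty\le R_0+C(1+\|p\|_\infty)^{(1+\delta)\varrho}.
$$
The exponent is smaller than one. Hence there is $C^*\ge R_0$, independent of $R$, such that
\be{pinf}
\|p\|_\infty\le C^* .
\ee

\subsection{Higher order estimates for the capillary pressure}

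From now on, let $R\ge C^*$, so that $\hatp=p$ and $N_R(p)=0$. We claim that
\be{hp1}
|\chi_t|+|D(p,w)|\le CW^2,\qquad\int_0^T\chi_t^2w^2\dd t\le CW^4 .
\ee
The first bound follows from \eqref{ph2} and \eqref{pinf}. If $\lambda=0$, then even $|\chi_t|\le CW$, which gives the second one. If $\lambda>0$, then $\chi_t\le C$ by \eqref{k1}. Since $0\le\chi\le1$, this implies $\int_0^T|\chi_t|\dd t\le C$, and the second bound follows from the first.

As $3j_0>9/2$, estimates \eqref{d2} and \eqref{hp1} show that $m_t$ and $(mw)_t$ are bounded in $L^2(\Omega_T)$. By \eqref{pinf}, $p$ is the solution from Lemma \ref{lpre} with $f=-(mw)_t$ and with the fixed cut-off level $C^*$. Together with the Gagliardo--Nirenberg inequality $|\nabla v|_4^2\le C|v|_\infty\|v\|_{W^{2,2}(\Omega)}$, this yields
\be{hp2}
\|p\|_{\YY}+\|M(p)\|_{L^2(0,T;W^{2,2}(\Omega))}+\|\nabla p\|_4\le C .
\ee

\subsection{Higher order estimates for the temperature}

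By \eqref{e6} and \eqref{hp1},
\be{ht1}
|H_R|\le C\big(|\nabla u_t|^2+\hate^2+|\nabla p|^2+W^4\big).
\ee
Put $k=3b+5$ and $j=k+1+b=4b+6$. Testing \eqref{c2} by $\hate^k$ and using \eqref{poi}, we obtain for the finite quantity
$$
E:=1+\|\hate\|_{\infty,k+1}^{k+1}+\|\hate\|_{j,3j}^j
$$
the inequality $E\le C+C\iq|H_R|\hate^k$. Here we used that $(\theta^*-\theta)\hate^k\le C$ on the boundary. We show that each term in \eqref{ht1} contributes a power of $E$ smaller than one.

First, $k+2<j+2/3$. By \eqref{m3} and \eqref{hol},
$$
\iq(|\nabla u_t|^2+\hate^2)\hate^k\le C\big(1+\|\hate\|_{k+2}^{k+2}\big)\le CE^{(k+2)/(j+2/3)}.
$$
Second, $2k=j+\frac23(k+1)$, so that $\|\hate\|_{2k}^{2k}\le E^{5/3}$ by H\"older's inequality. Hence
$$
\iq|\nabla p|^2\hate^k\le\|\nabla p\|_4^2\|\hate\|_{2k}^k\le CE^{5/6}.
$$
Third, $|W|_{9/2}\le C$ by \eqref{d2}, and $|W|_{3j}\le CE^{1/j}$ by \eqref{m3}. Since $\frac23+\frac{k+1}{3j}\le1$,
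$$
\iq W^4\hate^k\le C|W|_{9/2}^3|W|_{3j}\int_0^T|\hate|_{3j}^k\le CE^{(k+1)/j}.
$$
We conclude that $E\le C$. Using \eqref{m3} and \eqref{ht1} again, we get
\be{ht2}
\|\hate\|_{6b+10}+\|\nabla u_t\|_{6b+10}+|W|_{12b+18}+\|H_R\|_2\le C .
\ee

Testing \eqref{c2} by $K_R(\theta)$ now gives $\|\nabla K_R(\theta)\|_2^2\le C(1+\|K_R(\theta)\|_2)$. We apply \eqref{poi}, recall that $K_R'\ge c_\kappa$, and compare terms in \eqref{c2}. This yields
\be{ht3}
\|K_R(\theta)\|_{L^2(0,T;X)}+\|\theta\|_{L^2(0,T;X)}+\|\theta_t\|_{L^2(0,T;X^*)}\le C .
\ee

It remains to verify the assumption on the temperature in Lemma \ref{lkey}. The function $Z=\int_0^TK_R(\theta)\dd t$ is bounded in $X$. We integrate \eqref{c2} in time and use $\theta\ge0$. For all nonnegative $\zeta\in X$, we get
$$
\io(\nabla Z\cdot\nabla\zeta+Z\zeta)\le\io\Big(Z+c_0\theta^0+\int_0^TH_R\dd t\Big)\zeta+C\ipo\zeta .
$$
The solution of the corresponding Neumann problem, with equality, is bounded in $W^{2,2}(\Omega)\subset L^\infty(\Omega)$ by \eqref{ell}. It dominates $Z$ by the weak maximum principle. Thus
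\be{ht4}
c_\kappa\int_0^T\theta\dd t\le\int_0^TK_R(\theta)\dd t\le C\qquad\text{a.\,e.\ in }\Omega .
\ee

\section{Proof of Theorem \ref{t1}}\label{proo}

Take $R_i\to\infty$, $R_i\ge C^*$, and corresponding solutions $(p_i,u_i,\chi_i,\theta_i)$ of the cut-off system. By \eqref{hp2}, \eqref{ht3}, and the Aubin--Lions lemma, we may assume that
$$
M(p_i)\to M(p)\ \text{ in }L^2(0,T;X),\qquad\theta_i\to\theta\ \text{ in }L^2(\Omega_T),
$$
and that $p_i$ and $\theta_i$ also converge weakly (or weakly-star) in the spaces occurring in these estimates. The truncations $\hate_i=Q_{R_i}(\theta_i)$ converge to $\theta$ in $L^2(\Omega_T)$ as well.

By \eqref{pinf} and \eqref{ht4}, all pairs $(p_i,\hate_i)$ belong to one set $\AS$. Proposition \ref{psub} shows that $(u_i,\chi_i)$ converges to the solution $(u,\chi)$ of \eqref{e2}--\eqref{e3} associated with $(p,\theta)$. In particular,
$$
\nabla(u_i)_t\to\nabla u_t\ \text{ in }L^2(\Omega_T),\qquad(\chi_i)_t\to\chi_t\ \text{ in }L^1(\Omega_T),\qquad W_i\to W\ \text{ in }L^2(\Omega).
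$$
Along a further subsequence, $H_{R_i}\to H$ and $K_{R_i}(\theta_i)\to K(\theta)$ almost everywhere. By \eqref{ht2} and \eqref{ht3}, these convergences hold weakly in $L^2(\Omega_T)$ and in $L^2(0,T;X)$, respectively. The functions $m_i(\vp(p_i)+w_i)$ converge in $L^2(\Omega_T)$, and their time derivatives are bounded there. Hence \eqref{c1}--\eqref{c2} turn into \eqref{w1}--\eqref{w2} in the limit, and the initial conditions are preserved. The lower bound for $\theta$ and \eqref{r1}--\eqref{r3} follow from \eqref{pos} and \eqref{pinf}--\eqref{ht4} by lower semicontinuity.\qed

\section{Proof of Theorem \ref{t2}}\label{uniq}

In this section, constants may depend on the solutions under consideration.

\subsection{A gradient estimate}

To bound the temperature, we need more integrability of $|\nabla p|^2$ than \eqref{r1} provides. The coefficient $m$ in front of the time derivative is only measurable in $x$. We therefore apply Campanato's comparison method in the time variable alone.

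\begin{lemma}\label{lreg}
Let $v\in\YY\cap L^\infty(\Omega_T)$ be a weak solution of
$$
m\,\psi(v)_t-\Delta v=f,\qquad\nabla v\cdot n=\alpha(y^*-y(v)).
$$
Assume that $\psi,y$ are of class $C^1$, with $\psi'>0$, on a compact interval containing the range of $v$. Let $\rho^*\le m\le1$ and $\|m_t\|_{\infty,3}+\|f\|_{12,2}<\infty$, let $\alpha$ be Lipschitz continuous, and let $y^*$ have the regularity of $p^*$. If $v(0)$ belongs to $W^{2,2}(\Omega)$ and satisfies the boundary condition, then $\nabla v\in L^\infty(0,T;L^4(\Omega))$.
\end{lemma}

\begin{proof}
For $t\in[-1,0)$, we extend $v,m,y^*$ by their initial values and $f$ by $-\Delta v(0)$. The equation then holds on $(-1,T)$.

\smallskip\noindent
\emph{Step 1: continuity.} Fix $t_0\in[0,T]$, and put $m_0=m(\cdot,t_0)$, $U=\psi(v)$, and $a=1/\psi'(v)$. Then
\be{g1}
m_0U_t-\dive(a\nabla U)=f+(m_0-m)U_t,
\ee
and the boundary flux is bounded. The measure $m_0\dd x$ and the Neumann form on $\overline\Omega$ satisfy the doubling and Poincar\'e inequalities, and $a$ lies between two positive constants. Hence the Aronson and Nash--Moser estimates hold for the homogeneous Neumann problem associated with \eqref{g1}; see Sturm \cite{st2,st3}. They state that, for elapsed times $\tau\le T+1$:
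\begin{itemize}
\item the fundamental solution is at most $C\tau^{-3/2}\exp(-c|x-\xi|^2/\tau)$;
\item a solution bounded by $1$ on $\Omega\times(t-\tau,t)$ has, at time $t$, norm at most $C\tau^{-\sigma/2}$ in $C^\sigma(\overline\Omega)$.
\end{itemize}
The constants $c,C$ and $\sigma\in(0,1/4]$ depend only on $\Omega$, $T$, and the bounds for $m_0$ and $a$.

We represent $U(t_0)$ by Duhamel's formula, starting at time $-1$. The initial term is bounded in $C^\sigma(\overline\Omega)$. To the sources acting at time $t_0-\tau$, we apply the first estimate up to time $t_0-\tau/2$, and the second one afterwards. At time $t_0-\tau$, we have $|(m_0-m)U_t|_{6/5}\le C\tau|U_t|_2$. The Gaussian kernel maps $L^q(\Omega)$ to $L^\infty(\Omega)$ with norm at most $C\tau^{-3/(2q)}$, and its integral over $\partial\Omega$ is at most $C\tau^{-1/2}$. Therefore,
$$
\|U(t_0)\|_{C^\sigma}\le C+C\int_0^{t_0+1}\tau^{-\sigma/2}\Big(\tau^{-3/4}|f(t_0-\tau)|_2+\tau^{-1/4}|U_t(t_0-\tau)|_2+\tau^{-1/2}\Big)\dd\tau .
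$$
By H\"older's inequality, this is bounded independently of $t_0$. As $U$ is continuous in time with values in $L^2(\Omega)$, it follows that $U$ and $v$ are continuous on $\overline\Omega\times[-1,T]$. Let $\varpi$ be a modulus of continuity of $\psi'(v)$.

\smallskip\noindent
\emph{Step 2: decay in time.} Fix $t_1\in[0,T]$, and put $J(\tau)=\int_{t_1-\tau}^{t_1}|v_t|_2^2$ for $0<\tau\le1$. We prove that
\be{g2}
J(\tau)\le C\tau^{5/6},
\ee
uniformly in $t_1$. Let $t_0=t_1-\tau$ and $a_0(x,t)=m(x,t)\psi'(v(x,t_0))$. On $(t_0,t_1)$, we split $v=d+z$, where $d(t_0)=0$ and
\begin{align*}
a_0d_t-\Delta d&=f+(a_0-m\psi'(v))v_t, &\nabla d\cdot n&=\alpha\big(y(v(t_0))-y(v)\big),\\
a_0z_t-\Delta z&=0, &\nabla z\cdot n&=\alpha\big(y^*-y(v(t_0))\big).
\end{align*}

We construct $d$ by the Galerkin method, testing by $d_t$. Let $\mathbf n$ be a Lipschitz extension of $\alpha n$ to $\overline\Omega$, and put $\mathbf h=(y(v(t_0))-y(v))\mathbf n$. The boundary term equals
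$$
\io\dive(\mathbf h\,d_t)=\io d_t\dive\mathbf h+\ddt\io\mathbf h\cdot\nabla d-\io\mathbf h_t\cdot\nabla d .
$$
Since $v\in\YY$, we have $|\dive\mathbf h|_2\le C$ and $\sup_t|\mathbf h|_2\le\int_{t_0}^{t_1}|\mathbf h_t|_2\le C\tau^{1/2}$. We thus obtain
\be{g3}
\int_{t_0}^{t_1}|d_t|_2^2+\sup_t|\nabla d|_2^2\le C\varpi(\tau)^2J(\tau)+C\tau^{5/6}.
\ee

For $z=v-d$, let $Y=\partial^hz$ be the forward difference quotient in time. It satisfies
$$
a_0Y_t-\Delta Y=-(\partial^ha_0)\,z_t(\cdot+h),\qquad\nabla Y\cdot n=\alpha\,\partial^hy^* .
$$
We test by $Y$ and use $\|(a_0)_t\|_{\infty,3}\le C$ and $X\subset L^6(\Omega)$. This gives
$$
\ddt\io a_0Y^2\le C\Big(|Y|_2^2+|z_t(\cdot+h)|_2^2+\ipo|\partial^hy^*|^2\Big).
$$
Integrating and letting $h\to0$, we find for almost all $t'<t$ in $(t_0,t_1)$ that
$$
|z_t(t)|_2^2\le C\Big(1+|z_t(t')|_2^2+\int_{t_0}^{t_1}|z_t|_2^2\Big).
$$
We average over $t'\in(t_0,t_0+\tau/2)$ and integrate over $t\in(t_1-\epsilon\tau,t_1)$, where $0<\epsilon\le1/2$. Together with \eqref{g3}, this yields
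$$
J(\epsilon\tau)\le C\big(\epsilon+\varpi(\tau)^2\big)J(\tau)+C\tau^{5/6}.
$$
Choose $\epsilon$, and then $\tau_0$, so small that the factor of $J(\tau)$ is at most $\frac12\epsilon^{5/6}$ for $\tau\le\tau_0$. Iteration gives \eqref{g2}.

\smallskip\noindent
\emph{Step 3: conclusion.} By the standard trace theorem in time, $y^*\in C([0,T];W^{1/2,2}(\partial\Omega))$. Hence \eqref{ell} gives $\|v(t)\|_{W^{2,2}(\Omega)}\le C(1+|v_t(t)|_2+|f(t)|_2)$. Let $v^\tau$ be the mean value of $v$ over $(t_1-\tau,t_1)$. By \eqref{g2},
$$
\|v^\tau\|_{W^{2,2}(\Omega)}\le C\tau^{-1/12},\qquad|v^\tau-v(t_1)|_2\le C\tau^{11/12}.
$$
The inequality $|\nabla\phi|_4\le C\|\phi\|_{W^{2,2}(\Omega)}^{7/8}|\phi|_2^{1/8}$ yields $|\nabla(v^\tau-v^{\tau/2})|_4\le C\tau^{1/24}$. Summing over $\tau=2^{-i}$, $i\ge0$, we get $|\nabla v(t_1)|_4\le C$.
\end{proof}

\subsection{Boundedness of the temperature}

Let Hypothesis \ref{h2}\,(i) hold, and consider any solution as in Theorem \ref{t1}. The pointwise bounds \eqref{hp1} and \eqref{ht1} hold for it, with $H$ and $\theta$ in place of $H_R$ and $\hate$. We apply Lemma \ref{lreg} to
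$$
v=M(p),\qquad y=M^{-1},\qquad\psi=\vp\circ M^{-1},\qquad f=-mw_t-m_t(\vp(p)+w).
$$
This is allowed by \eqref{r2}, because $|f|\le|w_t|+CW^3$ and $6b+10>12$. Thus $\nabla p\in L^\infty(0,T;L^4(\Omega))$, and consequently $H\in L^6(0,T;L^2(\Omega))$.

Testing \eqref{w2} by $(\theta-k)^+$ with $k\ge R_0$, we obtain \eqref{p1} with $\sigma=1$, $h_1=C|H|$, and $h_2=0$. Since $\frac16+\frac34<1$, Lemma \ref{ldg} shows that $\theta$ is bounded. By \eqref{m1}, $\nabla u_t$ and $W$ belong to every $L^q$, $q<\infty$. This proves the first part of the theorem, and it improves the regularity of $H$ to $L^{12}(0,T;L^2(\Omega))$.

From now on, let also Hypothesis \ref{h2}\,(ii) hold. Take $R\ge\max\{R_0,\|\theta\|_\infty\}$, and regard $H$ as given. The Galerkin argument of Lemma \ref{lpre} provides a solution $\theta'\in\YY$ of $c_0\theta'_t-\Delta K_R(\theta')=H$ with the initial and boundary conditions for the temperature. We test the difference of the equations for $\theta$ and $\theta'$ by $Q_1((\theta-\theta')/\epsilon)$. Since $K_R'$ is Lipschitz continuous and bounded below by $c_\kappa$, the gradient term is at least $-C\epsilon|\nabla\theta'|_2^2$. The boundary term is nonnegative. Letting $\epsilon\to0$, we get $\theta=\theta'\in\YY$. Lemma \ref{lreg}, with $m=1$, $v=K(\theta)$, and the boundary data $\omega,\theta^*$, then gives $\nabla\theta\in L^\infty(0,T;L^4(\Omega))$.

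\subsection{Uniqueness}

Estimate \eqref{ph3} controls the difference of the phase rates only in $L^1$ with respect to time. We therefore measure all differences of sources in $L^1$, using the test function method of Boccardo and Gallou\"et \cite{bg}.

\begin{lemma}\label{lbg}
Let $y_1,y_2\in\YY\cap L^\infty(\Omega_T)$ have the same initial value, let $\|\nabla y_i\|_{\infty,4}<\infty$, and let
$$
(m\psi(y_i))_t-\dive(k(y_i)\nabla y_i)=f_i\in L^2(\Omega_T),\qquad k(y_i)\nabla y_i\cdot n=\alpha(y^*-y_i).
$$
Assume that $\alpha\ge0$, $\rho^*\le m\le1$, $\|m_t\|_{\infty,2}<\infty$, and that $k,\psi'$ are positive and locally Lipschitz continuous. Then, with $C$ independent of $t\in(0,T]$,
$$
\|\bar y\|_{L^{16/15}(0,t;W^{1,4/3}(\Omega))}\le C\|\bar f\|_{L^1(\Omega_t)} .
$$
\end{lemma}

\begin{proof}
Put $U_i=\psi(y_i)$ and $\Lambda=\|\bar f\|_{L^1(\Omega_t)}$. The proof of \eqref{l1} shows that $|\bar U|_1\le\Lambda/\rho^*$ on $(0,t)$. We may thus assume $\Lambda>0$, and we put $Y=\bar U/\Lambda$. The flux equals $a(U_i)\nabla U_i$, with a positive function $a$ that is Lipschitz continuous on the relevant compact interval. Hence
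$$
(mY)_t-\dive\big(a(U_1)\nabla Y+\mathbf h\big)=\bar f/\Lambda,\qquad|\mathbf h|\le C|\nabla U_2|\,|Y| .
$$
We test by the bounded function $\zeta(Y)=\int_0^Y(1+|\tau|)^{-26/25}\dd\tau$. The boundary term is nonnegative. Put $z=(1+|Y|)^{12/25}$, so that $|z|_2\le C$ on $(0,t)$. We have
$$
(mY)_t\,\zeta(Y)=\Big(m\int_0^Y\zeta\Big)_t+m_t\int_0^Y\tau\zeta'(\tau)\dd\tau .
$$
Both the last integral and $Y^2\zeta'(Y)$ lie between $0$ and $Cz^2$, while $\zeta'(Y)|\nabla Y|^2$ is a constant multiple of $|\nabla z|^2$. Young's inequality therefore gives
$$
\int_0^t|\nabla z|_2^2\le C+C\int_0^t\!\!\io\big(|m_t|+|\nabla U_2|^2\big)z^2\le C+C\int_0^t|z|_4^2 .
$$
Since $|z|_4^2\le\epsilon|\nabla z|_2^2+C_\epsilon|z|_2^2$, we conclude that $\int_0^t\|z\|_X^2\le C$. By H\"older's inequality and interpolation between $L^2$ and $L^6$,
$$
|\nabla Y|_{4/3}\le C|\nabla z|_2\,|z|_{13/3}^{13/12}\le C\|z\|_X^{15/8}.
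$$
Together with $|Y|_1\le C$, this bounds $Y$ in $L^{16/15}(0,t;W^{1,4/3}(\Omega))$. Finally,
$$
|\bar y|\le C|\bar U|,\qquad|\nabla\bar y|_{4/3}\le C|\nabla\bar U|_{4/3}+C|\nabla U_2|_4|\bar U|_2,
$$
and the assertion follows from the embedding $W^{1,4/3}(\Omega)\subset L^{12/5}(\Omega)$.
\end{proof}

Let now $(p_i,u_i,\chi_i,\theta_i)$, $i=1,2$, be two solutions with the same data. Fix $q\in(1,16/15)$ and $t\in(0,T]$, and put
$$
W=W_1+W_2,\quad d=|\bar p|+|\bar\theta|,\quad e=\|\bar p\|_{W^{1,4/3}(\Omega)}+\|\bar\theta\|_{W^{1,4/3}(\Omega)},\quad\NN=\|e\|_{L^q(0,t)} .
$$
We have $|d|_{12/5}\le Ce$. Recall that $p_i,\theta_i$ are bounded, and that $W$ and $\nabla(u_i)_t$ are integrable to every finite power. The constants below do not depend on $t$.

By \eqref{ph3}, we have on $\Omega_t$ that
$$
\big|\chi[p_1,\theta_1,w_2]-\chi_2\big|\le CW^2\int_0^td,\qquad
\big|\pi[p_1,\theta_1,w_2]-\pi_2\big|\le Cd+CW^3\int_0^td .
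$$
As $|W^3\int_0^td|_2\le C\NN$, estimates \eqref{st} and \eqref{key} give
\be{u1}
\|\bar w\|_{L^2(\Omega_t)}+\|\bar\chi\|_{L^2(\Omega_t)}\le C\NN .
\ee
Moreover, $\int_0^t|\bar\chi_t|\le CW^2\int_0^t(d+|\bar w|)$ by \eqref{ph3}, and $|\bar\pi|\le C(W|\bar\chi|+|\bar w|+d)$. Using \eqref{m2}, we obtain
\be{u2}
\|W^2\bar\chi_t\|_{L^1(\Omega_t)}+\|\nabla\bar u_t\|_{L^q(\Omega_t)}\le C\NN .
\ee

The two pressure equations have the form required in Lemma \ref{lbg}, with $m=m_1$ and
$$
f_1=-(m_1w_1)_t,\qquad f_2=-(m_2w_2)_t+(\bar m\,\vp(p_2))_t .
$$
So do the two heat equations, with $m=1$ and the sources $H_i$. With the help of \eqref{e6}, we find
\begin{align*}
|\bar f|&\le C\Big(W|\bar\chi_t|+W^2|\bar w|+\big(|(w_2)_t|+|(p_2)_t|\big)|\bar\chi|+|\bar w_t|\Big),\\
|\bar H|&\le C\big(1+|\nabla(u_1)_t|+|\nabla(u_2)_t|\big)\big(|\nabla\bar u_t|+d\big)+C\big(|\nabla p_1|+|\nabla p_2|\big)|\nabla\bar p|\\
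&\quad+C|\nabla p_2|^2d+CW^2|\bar\chi_t|+CW^3(d+|\bar w|).
\end{align*}
By \eqref{u1}, \eqref{u2}, and the bound for $\|\nabla p_i\|_{\infty,4}$, each of these terms has norm at most $C\NN$ in $L^1(\Omega_t)$. Lemma \ref{lbg} therefore yields
$$
\|e\|_{L^{16/15}(0,t)}\le C\|e\|_{L^q(0,t)}\qquad\text{for all }t\in(0,T].
$$
Suppose that $e=0$ on $(0,t_0)$ for some $t_0\ge0$. Then the right-hand side is at most
$$
C(t-t_0)^{\frac1q-\frac{15}{16}}\|e\|_{L^{16/15}(0,t)},
$$
so that $e$ vanishes on a further interval whose length does not depend on $t_0$. After finitely many steps, we get $p_1=p_2$ and $\theta_1=\theta_2$ in $\Omega_T$. Proposition \ref{psub} gives $u_1=u_2$ and $\chi_1=\chi_2$, and Theorem \ref{t2} is proved.\qed

\end{document}
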